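\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{quest}[teo]{Question}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fuj}{\mathscr{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ai}{\Aut^0(X)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mero}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Limits of automorphisms]{Limits of automorphisms via
  plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a compact complex manifold in Fujiki's class $\fuj$.
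  Biliotti and Ghigi proved that every divergent sequence in $\ai$ has
  a subsequence converging, off a proper analytic subset, to a
  non-dominant meromorphic map. We give a short proof that needs no
  cycle space, no volume bound and no extension theorem for maps. To
  each automorphism we attach a quasi-plurisubharmonic function on
  $X\times X$ with a logarithmic pole along the graph. These functions
  form a relatively compact family, and the limit map is read off from
  the poles of a limit function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold and let $\ai$ be the
identity component of its automorphism group. A sequence in $\ai$ is
\emph{divergent} if it eventually leaves every compact subset. Such a
sequence may still converge at most points of $X$. The model case is
$X=\PP^m$. Represent $g_n$ by matrices of norm one and extract a
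subsequence tending to a matrix $a\neq 0$. Away from $\PP(\ker a)$ the
maps $g_n$ then tend to the rational map defined by $a$, and
divergence forces $a$ to be singular. This is the argument behind
Furstenberg's lemma \cite{furstenberg}. Biliotti and Ghigi showed that
its conclusion holds throughout the class $\fuj$ (see Definition
\ref{classC}).

\begin{teo}[{\cite[Theorem 1.1]{bg}}]
  \label{main}
  Assume that $X\in\fuj$. Every divergent sequence in $\ai$ has a
  subsequence $\{g_n\}$ for which one can find a proper analytic
  subset $A\subset X$ and a meromorphic map $f:X\mero X$ with these
  properties:
  \begin{enumerate}
  \item $f$ is holomorphic on $X-A$;
  \item $g_n$ converges to $f$ uniformly on each compact subset of
    $X-A$;
  \item $f$ is not dominant: $f(X)$ lies in a proper analytic subset
    of $X$.
  \end{enumerate}
\end{teo}

Their proof takes the limit of the graphs in the Barlet space of
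$X\times X$. It rests on the compactness of the irreducible components
of that space \cite{campana,fujiki-douady}, on intersection theory
and, for (3), on the theorem of Lieberman and Fujiki that $\ai$ is
Zariski open in its component \cite{lieberman,fujiki-aut}.

Other routes are available when $X$ is K\"ahler. The graphs then have
constant volume, so Bishop's theorem \cite{bishop} applies to them.
Moreover (1) and (2) follow from a recent compactness theorem of Liu
and Shen for maps into K\"ahler manifolds \cite[Proposition 3.3]{ls}.
They pass to the limit in the pulled-back K\"ahler forms, and combine a
small energy estimate with Siu's theorem on Lelong numbers \cite{siu}
and with extension theorems of Sacks--Uhlenbeck and Shiffman. To reach
the class $\fuj$ along these routes one can use the equivariant
K\"ahler model of Jia and Meng \cite{jm}, which requires
regularization of currents and equivariant resolution of
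singularities.

All of this is far from the argument for $\PP^m$, which suggests the
following.

\begin{quest}
  On a manifold in the class $\fuj$, what plays the role of the
  normalized matrix of an automorphism?
\end{quest}

Our answer is a function on $X\times X$. If $g$ is a matrix of norm
one, the function
\[
  ([x],[y])\longmapsto \log\frac{|gx\wedge y|}{|x|\,|y|}
\]
is quasi-plurisubharmonic on $\PP^m\times\PP^m$ and its poles form the
graph of $g$. On any $X\in\fuj$ it has the analogue
\[
  u_g(x,y)=\phi_g(x)+\psi(gx,y),
\]
where $\psi$ has a logarithmic pole along the diagonal and $\phi_g$ is
the normalized potential of $g^*T$, for a fixed K\"ahler current $T$.
The term $\phi_g$ compensates the negative part of the complex Hessian
of $\psi(gx,y)$, so the functions $u_g$ are relatively compact in
$L^1$. The poles of a limit function contain an analytic set, which
contains all limit points of the graphs and has exactly one point over
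almost every $x\in X$. This gives the convergence and the meromorphy
of the limit at the same time.

In \S\ref{prelim} we collect the tools. Besides basic complex analysis
and the $\partial\bar\partial$-lemma, they are the compactness of
plurisubharmonic functions and the classical theorem of Bombieri on
the set where $e^{-v}$ is not integrable. Both are local statements
about functions on $\C^N$. In \S\ref{limits} we prove (1) and (2). In
\S\ref{nondom} we prove (3), by showing that automorphisms which
approach the identity on an open set approach it everywhere (Theorem
\ref{rigid}). No result of \cite{bg} is used.

Several ideas are borrowed. Trapping a set inside an analytic set by
means of a limit of plurisubharmonic functions with poles on it is
Bombieri's method \cite{bombieri}. Quasi-plurisubharmonic functions
singular along the diagonal are a standard device, used for instance
by Demailly and P\u aun \cite{dp}. Working with $(1,1)$-currents in
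place of the volumes of the graphs is also the strategy of \cite{ls}.
Lemma \ref{hartogs} is an instance of Hartogs' continuity principle;
much more general statements of this kind are in \cite{in}.

\section{Notation and preliminaries}
\label{prelim}

Manifolds are assumed connected. Throughout, $X$ is a compact complex
manifold of dimension $m\geq1$, $\pi_1,\pi_2:X\times X\to X$ are the
projections, $\Delta$ is the diagonal and $\Gamma_g$ is the graph of a
map $g$. We write $\dist$ for a fixed Riemannian distance on $X$ and
for the product distance on $X\times X$. With the topology of uniform
convergence $\Aut(X)$ is a Lie group \cite{bm}. We refer to
\cite{demailly,gr} for analytic sets and positive currents.

\begin{defin}
  \label{classC}
  The manifold $X$ is in the class $\fuj$ if there is a proper
  modification $\mu:Y\to X$ with $Y$ a compact K\"ahler manifold.
\end{defin}

As recalled in \cite[\S2]{bg}, this is equivalent to $X$ being a
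meromorphic image of a compact K\"ahler manifold \cite{varouchas}.
Since $X$ is smooth, $\mu$ is a biholomorphism over the complement of
an analytic subset $Z\subset X$ of codimension at least $2$.

\begin{defin}
  A \emph{meromorphic map} $f:X\mero X$ is given by an analytic subset
  $\Gamma_f\subset X\times X$ such that $\pi_1:\Gamma_f\to X$ is a
  proper modification. Its \emph{image} is $f(X):=\pi_2(\Gamma_f)$,
  and $f$ is \emph{dominant} if $f(X)=X$.
\end{defin}

The image is analytic by Remmert's proper mapping theorem.

\begin{lemma}
  \label{graph}
  Let $E\subset X\times X$ be an analytic subset having exactly one
  point over almost every $x\in X$. Then there are a proper analytic
  subset $A\subset X$ and a meromorphic map $f:X\mero X$, holomorphic
  on $X-A$, such that over $X-A$ the set $E$ is the graph of $f$.
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the union of the irreducible components of $E$ that
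  $\pi_1$ maps onto $X$, and let $E'$ be the union of the others. Each
  component of $\Gamma$ has a finite non-empty fibre, hence has
  dimension $m$. The points where $\Gamma$ is singular or
  $\pi_1|_\Gamma$ is not a local biholomorphism form an analytic set
  $R$. By Sard's theorem $R$ contains no component of $\Gamma$, so
  $\dim R<m$. By Remmert's theorem $A:=\pi_1(E'\cup R)$ is a proper
  analytic subset. Over $X-A$ the map $\pi_1|_E$ is a proper local
  biholomorphism, hence a covering, and by hypothesis it has one
  sheet. As $\Gamma\cap(A\times X)$ is nowhere dense in $\Gamma$, the
  map $\pi_1|_\Gamma$ is a proper modification.
\end{proof}

The next lemma is needed only when $X$ is not K\"ahler.

\begin{lemma}
  \label{hartogs}
  Let $Z\subset X$ be analytic of codimension at least $2$. If
  holomorphic maps $h_n:X\to X$ converge to the identity uniformly on
  compact subsets of $X-Z$, then they do so uniformly on $X$.
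\end{lemma}

\begin{proof}
  It suffices to argue near a point $a\in Z$. Choose coordinates
  $(z,w)\in\C\times\C^{m-1}$ centred at $a$ such that $a$ is isolated
  in $Z\cap\{w=0\}$. Let $B_r$ be the open coordinate ball of radius
  $r$; we may assume that the chart contains $B_2$. Take a closed disc
  $D$ and a closed polydisc $P$, centred at $0$, such that
  $D\times P\subset B_1$ and $\partial D\times P$ misses $Z$. Since
  $\dim Z\leq m-2$, some disc $D\times\{w_0\}$ with $w_0\in P$ misses
  $Z$ as well. So $K:=(\partial D\times P)\cup(D\times\{w_0\})$ is a
  compact subset of $X-Z$, and $h_n(K)\subset B_1$ for large $n$.

  Fix such an $n$. By the maximum principle
  $h_n(D\times\{w\})\subset B_2$ if and only if
  $h_n(D\times\{w\})\subset\overline{B}_1$. The set of $w\in P$ for
  which this holds is therefore open and closed. It contains $w_0$, so
  it is all of $P$. Thus $h_n$ maps $D\times P$ into the chart, and
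  the maximum principle gives
  $\max_{D\times P}|h_n-\id|\leq\max_K|h_n-\id|\to0$.
\end{proof}

A function is \emph{quasi-psh} if it is locally the sum of a smooth
function and of a plurisubharmonic (psh) function, and is not
identically $-\infty$. An inequality between quasi-psh functions that
holds almost everywhere holds everywhere. We will use two classical
theorems. The first follows from \cite[Theorems 3.2.12 and
3.2.13]{hor-convex}, applied in charts.

\begin{teo}
  \label{compact}
  Let $M$ be a compact complex manifold and $\gamma$ a smooth real
  $(1,1)$-form on $M$. Let $v_n$ be quasi-psh functions such that
  $dd^cv_n\geq-\gamma$ and the sequence $\max_Mv_n$ is bounded. Then a
  subsequence converges in $L^1$ and almost everywhere to a quasi-psh
  function $v$. Along it $\limsup v_n\leq v$ at every point.
\end{teo}

For the second see \cite{bombieri}, \cite{skoda} or the textbook
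account in \cite[\S4.4]{hor-scv}.

\begin{teo}[Bombieri]
  \label{bomb}
  Let $v$ be a quasi-psh function on a complex manifold. The points
  having no neighbourhood on which $e^{-v}$ is integrable form an
  analytic subset, which is contained in $\{v=-\infty\}$.
\end{teo}

Finally we recall a well-known construction, compare
\cite[\S2]{dp}.

\begin{lemma}
  \label{kernel}
  There is a quasi-psh function $\psi$ on $X\times X$ such that
  $\psi(x,y)=\log\dist(x,y)+O(1)$.
\end{lemma}

\begin{proof}
  Put $\delta(x,y):=\log\dist(x,y)$. Cover $X\times X$ by finitely
  many open sets $W_j$ carrying psh functions $\psi_j$ with
  $\delta-c\leq\psi_j\leq\delta+c$ for some $c>0$: near a point of
  $\Delta$ take $\log|z(x)-z(y)|$, where $z$ is a chart, and near any
  other point take $0$. Choose smooth functions $\chi_j\geq0$,
  compactly supported in $W_j$, with $\max_j\chi_j\equiv1$, and set
  \[
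    \psi(p):=\max\{\psi_j(p)+3c\chi_j(p):\ p\in W_j\}.
  \]
  Then $\delta+2c\leq\psi\leq\delta+4c$. Where $\chi_j=0$ the $j$-th
  term is at most $\delta+c$ and can be omitted. So $\psi$ is locally
  the maximum of finitely many quasi-psh functions, hence it is
  quasi-psh.
\end{proof}

\section{Limit functions and limit maps}
\label{limits}

From now on $X\in\fuj$, and $\mu:Y\to X$, $Z$ and $\psi$ are as in
\S\ref{prelim}. By compactness we can choose a Hermitian form $\theta$
on $X$, and then a K\"ahler form $\omega$ on $Y$, so large that
\[
  dd^c\psi\geq-\pi_1^*\theta-\pi_2^*\theta,\qquad
  \omega\geq\mu^*\theta.
\]
The closed $(1,1)$-current $T:=\mu_*\omega$ satisfies $T\geq\theta$.
It is smooth on $X-Z$, and it puts no mass on proper analytic subsets
of $X$, since their preimages in $Y$ have measure zero. Gluing local
potentials by a partition of unity, write $T=\alpha+dd^c\tau$ with
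$\alpha$ smooth and closed and $\tau$ quasi-psh.

If $g\in\ai$, then $g^*\alpha-\alpha$ is exact. By the
$\partial\bar\partial$-lemma on $Y$ its pull-back by $\mu$ is
$dd^c$-exact. Pushing forward we get $g^*\alpha-\alpha=dd^c\rho_g$,
where $\rho_g$ is smooth by elliptic regularity. Adding a constant to
$\tau\circ g+\rho_g$ we obtain a quasi-psh function $\phi_g$ with
\[
  g^*T=\alpha+dd^c\phi_g,\qquad \max_X\phi_g=0.
\]
Define a quasi-psh function on $X\times X$ by
\[
  u_g(x,y):=\phi_g(x)+\psi(gx,y).
\]
The letter $C$ will denote constants that do not depend on $g$.

\begin{lemma}
  \label{key}
  For every $g\in\ai$ we have
  \begin{enumerate}
  \item[(i)] $dd^cu_g\geq-\pi_1^*\alpha-\pi_2^*\theta$;
  \item[(ii)] $|\max u_g|\leq C$;
  \item[(iii)] $u_g\leq\log\dist(\cdot,p)+C$ for every $p\in\Gamma_g$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $g^*T\geq g^*\theta$,
  \[
    dd^cu_g\geq\pi_1^*(g^*T-\alpha)-\pi_1^*g^*\theta-\pi_2^*\theta
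    \geq-\pi_1^*\alpha-\pi_2^*\theta.
  \]
  This is (i). Clearly $u_g\leq\max\psi$. For the lower bound in (ii)
  take $x$ with $\phi_g(x)=0$ and $y$ with
  $\dist(gx,y)\geq\frac12\operatorname{diam}X$.

  Part (iii) is the Schwarz lemma. Using a finite atlas of
  $X\times X$, choose coordinates $z$ centred at $p$ on a ball
  $\{|z|\leq r\}$, with $r$ independent of $p$ and $|z|$ uniformly
  comparable to $\dist(\cdot,p)$. By (i) and (ii) the function
  $v:=u_g+C_1|z|^2-C_2$ is psh and non-positive on the ball, for
  constants $C_1,C_2\geq 0$ independent of $g$ and $p$. As $g$ is
  Lipschitz and $\phi_g\leq0$, we have $v\leq\log|z|+C_g$ for some
  constant $C_g$. For $\eps>0$ consider $v-(1-\eps)\log(|z|/r)$ on a
  punctured complex line through $0$. It is subharmonic, it is
  non-positive for $|z|=r$, and it tends to $-\infty$ at $0$. So it is
  non-positive. Letting $\eps\to0$ we get $v\leq\log(|z|/r)$, which
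  proves (iii) on the ball. Outside the ball (iii) follows from (ii).
\end{proof}

The \emph{limit set} $L\subset X\times X$ of a sequence $\{g_n\}$
consists of the accumulation points of all sequences $\{p_n\}$ with
$p_n\in\Gamma_{g_n}$. Let $U\subset X$ be open and let $f:U\to X$ be
continuous. Since $X$ is compact,
\begin{equation}
  \label{criterion}
  L\cap(U\times X)\subset\Gamma_f\ \Longrightarrow\
  g_n\to f\text{ uniformly on compact subsets of }U.
\end{equation}
The following theorem contains parts (1) and (2) of Theorem
\ref{main}.

\begin{teo}
  \label{conv}
  Every sequence in $\ai$ has a subsequence $\{g_n\}$ such that
  \begin{enumerate}
  \item[(i)] $\phi_{g_n}\to\phi$ and $u_{g_n}\to u$ in $L^1$ and
    almost everywhere, with $\phi$ and $u$ quasi-psh;
  \item[(ii)] $u=-\infty$ on the limit set $L$ of $\{g_n\}$;
  \item[(iii)] there are a proper analytic subset $A\subset X$ and a
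    meromorphic map $f:X\mero X$, holomorphic on $X-A$, such that
    $g_n\to f$ uniformly on compact subsets of $X-A$.
  \end{enumerate}
\end{teo}

\begin{proof}
  Theorem \ref{compact} and Lemma \ref{key} give a subsequence
  satisfying (i). Let $E$ be the analytic set that Theorem \ref{bomb}
  associates with $4mu$. If $p\in L$, passing to the limit in Lemma
  \ref{key}~(iii) yields $u\leq\log\dist(\cdot,p)+C$ almost
  everywhere. Since $X\times X$ has real dimension $4m$, the function
  $e^{-4mu}$ is not integrable near $p$. Hence
  \begin{equation}
    \label{sandwich}
    L\subset E\subset\{u=-\infty\},
  \end{equation}
  and (ii) follows.

  Almost every $x\in X$ satisfies $\phi_{g_n}(x)\to\phi(x)>-\infty$.
  Fix such an $x$ and an accumulation point $y_0$ of $\{g_nx\}$. Then
  $(x,y_0)\in L$. For $y\neq y_0$ the last assertion of Theorem
  \ref{compact} gives
  \[
    u(x,y)\geq\limsup_{n\to\infty}u_{g_n}(x,y)
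    \geq\phi(x)+\log\dist(y_0,y)-C>-\infty.
  \]
  By \eqref{sandwich}, $(x,y_0)$ is the one and only point of $E$ over
  $x$. So Lemma \ref{graph} provides $A$ and $f$ such that $E$ is the
  graph of $f$ over $X-A$. As $L\subset E$, the convergence follows
  from \eqref{criterion}.
\end{proof}

\begin{remark}
  One could equally take for $E$ the set where the Lelong number of
  $u$ is at least $1$, which is analytic by Siu's theorem \cite{siu}.
  Only the inclusions \eqref{sandwich} matter, and for these the older
  and easier Theorem \ref{bomb} is enough.
\end{remark}

\section{Non-dominance of the limit map}
\label{nondom}

We first treat the case where the limit map is the identity.

\begin{teo}
  \label{rigid}
  If a sequence $\{h_n\}$ in $\ai$ converges pointwise to the identity
  on a non-empty open subset of $X$, then a subsequence converges to
  the identity uniformly on $X$.
\end{teo}

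\begin{proof}
  Pass to a subsequence as in Theorem \ref{conv} and keep the notation
  of that theorem. By analytic continuation $f=\id$ on $X-A$. Since
  $T$ is smooth off $Z$, it follows that $h_n^*T\to T$ on
  $X-(A\cup Z)$. So the positive current
  $S:=\alpha+dd^c\phi=\lim h_n^*T$ equals $T$ outside $A\cup Z$. As
  $T$ has no mass on $A\cup Z$, we get $S\geq T$ on $X$, that is
  $dd^c(\phi-\phi_{\id})\geq0$. Because $X$ is compact,
  $\phi-\phi_{\id}$ is almost everywhere equal to a constant.
  Therefore, for almost every $(x,y)$,
  \[
    u(x,y)=\lim_{n\to\infty}u_{h_n}(x,y)
    \geq\phi(x)+\log\dist(x,y)-C\geq u_{\id}(x,y)-C'.
  \]
  Both $u$ and $u_{\id}$ are quasi-psh, so $u\geq u_{\id}-C'$
  everywhere. Now $\phi_{\id}$ is smooth off $Z$, hence Theorem
  \ref{conv}~(ii) gives
  \[
    L\subset\{u_{\id}=-\infty\}\subset\Delta\cup(Z\times X).
  \]
  By \eqref{criterion}, $h_n\to\id$ uniformly on compact subsets of
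  $X-Z$. By Lemma \ref{hartogs} the convergence is uniform on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $\{g_n\}$, $A$ and $f$ be obtained from the given divergent
  sequence by Theorem \ref{conv}. Then (1) and (2) hold. Assume by
  contradiction that $f$ is dominant. The set
  $\Gamma_f\cap(A\times X)$ has dimension less than $m$, so $f(X-A)$
  has full measure. By Sard's theorem $df$ is invertible on some
  non-empty open set $U\subset X-A$.

  Let $x\in U$ and let $V$ be a neighbourhood of $x$. Near $x$ we have
  $g_k\to f$ together with all derivatives. By the inverse function
  theorem there is a neighbourhood $W$ of $f(x)$ contained in $g_k(V)$
  for all large $k$. Also $g_n(x)\in W$ for all large $n$. Hence
  $g_k^{-1}g_n(x)\in V$ when $k$ and $n$ are large. In other words
  \begin{equation}
    \label{cauchy}
    g_k^{-1}g_n\to\id\quad\text{pointwise on }U
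    \text{ as }k,n\to\infty.
  \end{equation}

  Fix a compact neighbourhood $N$ of the identity in $\ai$. Since
  $\{g_n\}$ diverges, for each $k$ there is $n_k\geq k$ such that
  $g_{n_k}\notin g_kN$. Then $h_k:=g_k^{-1}g_{n_k}$ never belongs to
  $N$. But by \eqref{cauchy} and Theorem \ref{rigid} a subsequence of
  $\{h_k\}$ converges to the identity in $\ai$. This contradiction
  shows that the analytic set $f(X)$ is a proper subset of $X$.
\end{proof}

\begin{remark}
  The hypothesis $X\in\fuj$ enters only through the current $T$ and
  the potentials $\phi_g$. It cannot be dropped, as the Hopf surface
  example in \cite[\S3]{bg} shows.
\end{remark}

\begin{remark}
  The cycle space yields further results in \cite{bg}, which are not
  part of Theorem \ref{main} and are not reproved here. For instance,
  $f(X)$ is fixed pointwise by a subgroup of $\ai$ of positive
  dimension. It would be interesting to derive this from the limit
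  function $u$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bg} L.~Biliotti and A.~Ghigi, \emph{Meromorphic limits of
    automorphisms}, arXiv:1901.10724.

\bibitem{bishop} E.~Bishop, \emph{Conditions for the analyticity of
    certain sets}, Michigan Math. J. \textbf{11} (1964), 289--304.

\bibitem{bm} S.~Bochner and D.~Montgomery, \emph{Groups on analytic
    manifolds}, Ann. of Math. (2) \textbf{48} (1947), 659--669.

\bibitem{bombieri} E.~Bombieri, \emph{Algebraic values of meromorphic
    maps}, Invent. Math. \textbf{10} (1970), 267--287; addendum,
  \textbf{11} (1970), 163--166.

\bibitem{campana} F.~Campana, \emph{Alg\'ebricit\'e et compacit\'e
    dans l'espace des cycles d'un espace analytique complexe}, Math.
  Ann. \textbf{251} (1980), 7--18.

\bibitem{demailly} J.-P.~Demailly, \emph{Complex analytic and
    differential geometry}, online book, Institut Fourier, Grenoble.

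\bibitem{dp} J.-P.~Demailly and M.~P\u aun, \emph{Numerical
    characterization of the K\"ahler cone of a compact K\"ahler
    manifold}, Ann. of Math. (2) \textbf{159} (2004), 1247--1274.

\bibitem{fujiki-aut} A.~Fujiki, \emph{On automorphism groups of
    compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978),
  225--258.

\bibitem{fujiki-douady} A.~Fujiki, \emph{On the Douady space of a
    compact complex space in the category $\fuj$}, Nagoya Math. J.
  \textbf{85} (1982), 189--211.

\bibitem{furstenberg} H.~Furstenberg, \emph{A note on Borel's density
    theorem}, Proc. Amer. Math. Soc. \textbf{55} (1976), 209--212.

\bibitem{gr} H.~Grauert and R.~Remmert, \emph{Coherent analytic
    sheaves}, Springer, Berlin, 1984.

\bibitem{hor-scv} L.~H\"ormander, \emph{An introduction to complex
    analysis in several variables}, 3rd ed., North-Holland, Amsterdam,
  1990.

\bibitem{hor-convex} L.~H\"ormander, \emph{Notions of convexity},
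  Birkh\"auser, Boston, 1994.

\bibitem{in} S.~Ivashkovich and F.~Neji, \emph{Weak normality of
    families of meromorphic mappings and bubbling in higher
    dimensions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14}
  (2015), 841--880.

\bibitem{jm} J.~Jia and S.~Meng, \emph{Equivariant K\"ahler model for
    Fujiki's class}, arXiv:2201.06748.

\bibitem{lieberman} D.~I.~Lieberman, \emph{Compactness of the Chow
    scheme: applications to automorphisms and deformations of K\"ahler
    manifolds}, Fonctions de plusieurs variables complexes III,
  Lecture Notes in Math. 670, Springer, Berlin, 1978, 140--186.

\bibitem{ls} K.~Liu and Y.~Shen, \emph{Limits of hyperk\"ahler
    manifolds and moduli spaces of sheaves on K3 surfaces},
  arXiv:2605.18065.

\bibitem{siu} Y.-T.~Siu, \emph{Analyticity of sets associated to
    Lelong numbers and the extension of closed positive currents},
  Invent. Math. \textbf{27} (1974), 53--156.

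\bibitem{skoda} H.~Skoda, \emph{Sous-ensembles analytiques d'ordre
    fini ou infini dans $\C^n$}, Bull. Soc. Math. France \textbf{100}
  (1972), 353--408.

\bibitem{varouchas} J.~Varouchas, \emph{K\"ahler spaces and proper
    open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

\end{thebibliography}

\end{document}
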